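# A short proof of order-optimality for coded caching with file and demand privacy, with factor 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Liu and Kang determined the optimal rate of coded caching with joint file and demand privacy within a factor 9/2, for all numbers of files and users and all feasible cache sizes. We give a shorter, self-contained proof, which also lowers the factor to 2. The lower bound is one telescoping sum over the shifts of a single demand pattern. The scheme is binary, and decoding is the product rule for derivatives. The two bounds are compared by one identity, without case analysis. The proof also gives the exact tradeoff for small caches.

## 1. Model and results

### Model

We use the model of [1, 2]. Fix $N,K\ge2$ and put $a=N-1$. A server holds independent uniform files $W_0,\dots,W_a$ of $B$ bits each, and an independent random seed. User $k\in\{0,\dots,K-1\}$ has a cache $Z_k$ of at most $MB$ bits. For each demand $d\in\{0,\dots,a\}^K$ there is a broadcast $X_d$ of at most $RB$ bits. All the $Z_k$ and $X_d$ are functions of the files and the seed, so they are jointly distributed.

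Let $D$ be a uniform demand, independent of the files and the seed. For every user $k$, correctness and joint privacy require

$$H(W_{D_k}\mid Z_k,X_D,D_k)=0,\tag{1}$$

$$I\big((W_n)_{n\ne D_k},(D_j)_{j\ne k}\,;\,Z_k,X_D\mid D_k\big)=0.\tag{2}$$

A pair $(M,R)$ is achievable if, for every $\eta>0$ and all large $B$, such a code exists with parameters $(M+\eta,R+\eta)$. Let $R^\star(M)$ be the infimum of the achievable rates. For $M\ge1$ put

$$\mu=\frac{M-1}{N-1},\qquad \Phi=\min\Big\{K,\ 1+\frac1\mu\Big\},$$

with $\Phi=K$ when $\mu=0$. Let $U(M)$ be the lower convex envelope of the points

$$(M_t,R_t)=\Big(1+\frac{at}{K-t},\ \frac K{t+1}\Big),\qquad t=0,\dots,K-1,$$

extended by the value 1 for $M\ge M_{K-1}$.

### Previous results

Coded caching is due to Maddah-Ali and Niesen [4]. Ravindrakumar et al. [5] introduced file privacy and proved a factor 16 over a memory range that is complete when $N\ge K$. Qi and Ravi [2] introduced joint privacy and solved the case $N=K=2$.

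The best general result for joint privacy is the main theorem of Fang, Liu and Kang [1, Theorem 3]:

$$\tfrac29\Phi\le L\le R^\star\le U\le\Phi,\qquad\text{hence}\qquad U\le\tfrac92R^\star.\tag{3}$$

Here $L$ is the maximum of two explicit lower bounds, and they show that $9/2$ cannot be improved using $L$. We know of no other proof of (3).

### What is new

**Theorem.** *For all $N,K\ge2$ and $M\ge1$,*

$$R^\star(M)\ \ge\ m-\binom m2\mu\qquad(m=1,\dots,K),\tag{4}$$

*and*

$$\tfrac12\Phi\ \le\ R^\star(M)\ \le\ U(M)\ \le\ \Phi.\tag{5}$$

*In particular, $1\le U(M)/R^\star(M)\le2$.*

Sections 2–4 prove the theorem using only the basic properties of entropy and elementary algebra. The function $L$ plays no role. The appendix checks the two inequalities in (3) that mention it, so that all of (3) is recovered.

Each of the three parts of the proof in [1] is replaced by a shorter one.

| Part | In [1] | Here |
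|---|---|---|
| Lower bound | A theorem on profiles of user groups and demand counts, followed by two specializations | One recursion |
| Scheme | Vandermonde sharing over a large field, a Schur complement for each user, and a block-matrix privacy argument | One identity over $\mathbb F_2$, used for both decoding and privacy |
| Comparison | Two memory ranges, each with subcases and rounding estimates | Substitute $m=\lfloor\Phi\rfloor$ in (4) |

For $m=K$, the right side of (4) is the line through $(M_0,R_0)$ and $(M_1,R_1)$. The theorem therefore gives the exact tradeoff

$$R^\star(M)=K-\binom K2\mu\qquad\text{for }0\le\mu\le\frac1{K-1}.$$

At the two ends of this interval, $R^\star$ equals $\Phi$ and $\Phi/2$. So both constants in $\Phi/2\le R^\star\le\Phi$ are best possible for every $N$ and $K$. We do not claim that 2 is the best bound on $U/R^\star$.

This segment was known when $N=2$ or $K=2$ [1]. For $K=3$ and $N\ge4$, the same lower bound was proved in [3] under file privacy alone.

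### Ideas taken from earlier work

Conditioning on one user who always requests the same file comes from [1], as do the bounds of Lemma 1, which we reprove. Secrecy of the broadcast is due to [2]. Revealing caches and decoded files one at a time is the method of [8, 9]. The new step in the lower bound is the sum over shifts. It makes the information held by pooled caches cancel, so that it never has to be estimated.

The scheme keeps the architecture of [1]: multicast delivery [4], secret sharing [5], delivery keys [6], superposed privacy keys [7], and file differences [1]. What is new is its realization by square-free polynomials. The sharing is a form of coset coding [10], and similar algebra has been used for storage codes [11].

## 2. The lower bound

Fix a code with parameters $(M,R)$, and measure entropy in units of $B$. Write $Z_{1:k}=(Z_1,\dots,Z_k)$ and $W_{1:n}=(W_1,\dots,W_n)$. These tuples are empty for $k=0$ and $n=0$, respectively.

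Every demand has positive probability, so (1) and (2) give the following for every $d$ and $k$.

- The file $W_{d_k}$ is a function of $(Z_k,X_d)$, and this function depends on $d$ only through $d_k$.
- The pair $(Z_k,X_d)$ is independent of $(W_n)_{n\ne d_k}$, and its law depends on $d$ only through $d_k$.

Let $H_0$ and $I_0$ denote entropy and mutual information conditioned on $(Z_0,W_0)$.

**Lemma 1.** *If $d_0=0$, then*

- *(a)* $H_0(W_{1:a}\mid X_d)=a$;
- *(b)* $H_0(X_d)\le R-1$;
- *(c)* $H_0(Z_k\mid X_d)\le M-1$ *whenever $d_k=0$.*

*Proof.* The pair $(Z_0,X_d)$ determines $W_0$ and is independent of $W_{1:a}$. This gives (a).

If $W_0$ is independent of a variable $A$ and is determined by $(A,A')$, then

$$H(A'\mid A,W_0)=H(A'\mid A)-1\le H(A')-1.$$

The cache $Z_0$ is independent of $W_0$, because user 0 may request $W_1$. Taking $(A,A')=(Z_0,X_d)$ gives (b).

The pair $(X_d,W_0)$ is a fixed function of $(Z_0,X_d)$, so it has the same law for all $d$ with $d_0=0$. When $d_1=1$, its two entries are independent, by privacy against user 1. Hence they are independent for all $d$ with $d_0=0$. Taking $(A,A')=(X_d,Z_k)$ and conditioning further on $Z_0$ gives (c). ∎

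**Proof of (4).** For an integer $j$, let $X^j$ be the broadcast for the demand

$$d_k=\begin{cases}k-j,&\text{if }k\ge1\text{ and }1\le k-j\le a,\\ 0,&\text{otherwise.}\end{cases}$$

These demands are the shifts of the pattern $\dots,0,0,1,2,\dots,a,0,0,\dots$, with user 0 always requesting $W_0$. For $0\le k\le K-1$ and $0\le n\le a$, define

$$F(k,n)=I_0\big(X^{k-n}\,;\,Z_{1:k},W_{1:n}\big),\qquad G_k=\sum_{n=0}^{a-1}F(k,n).$$

By (b), $0\le G_k\le a(R-1)$.

Let $k,n\ge1$. The terms $F(k,n)$ and $F(k-1,n-1)$ involve the same broadcast, and user $k$ decodes $W_n$ from it. By the chain rule,

$$\begin{aligned}F(k,n)-F(k-1,n-1)&\ge I_0\big(X^{k-n};W_n\mid Z_{1:k},W_{1:n-1}\big)\\&=H_0\big(W_n\mid Z_{1:k},W_{1:n-1}\big).\end{aligned}$$

Summing over $n=1,\dots,a$ gives

$$G_k-G_{k-1}+F(k,a)-F(k,0)\ \ge\ H_0(W_{1:a}\mid Z_{1:k}).\tag{6}$$

It remains to bound the two end terms. By (a),

$$F(k,a)\le H_0(Z_{1:k},W_{1:a})-a.$$

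Under $X^k$, users $1,\dots,k$ all request $W_0$. So (c) gives

$$F(k,0)\ge H_0(Z_{1:k})-k(M-1).$$

Subtracting,

$$F(k,a)-F(k,0)\ \le\ H_0(W_{1:a}\mid Z_{1:k})-a+k(M-1).\tag{7}$$

The entropy term cancels between (6) and (7), leaving

$$G_k-G_{k-1}\ge a(1-k\mu).$$

Summing over $k=1,\dots,m-1$, we obtain

$$R-1\ \ge\ \frac{G_{m-1}}a\ \ge\ (m-1)-\binom m2\mu.$$

This inequality is linear in $(M,R)$, so letting $\eta\to0$ extends it to every achievable pair. ∎

## 3. The scheme

We prove $R^\star\le U$. Fix $t\in\{0,\dots,K-1\}$ and work in the ring of square-free binary polynomials,

$$\Lambda=\mathbb F_2[x_0,\dots,x_{K-1}]/(x_0^2,\dots,x_{K-1}^2).$$

Let $\Lambda_t$ be the space of homogeneous polynomials of degree $t$. Let $\Lambda_t^{(k)}$ be the subspace of those not involving $x_k$, with $\Lambda_{-1}^{(k)}=\{0\}$. These spaces have dimensions $\binom Kt$ and $\binom{K-1}t$.

In characteristic 2, the derivatives of $x_j^2$ vanish. Hence $\partial_k=\partial/\partial x_k$ is well defined on $\Lambda$ and obeys the product rule. Let $\pi$ be reduction modulo $\sigma=x_0+\dots+x_{K-1}$, and put $V=\pi(\Lambda_t)$.

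**Lemma 2.** *We have $\dim V=\binom{K-1}t$. For every $k$, the map $f\mapsto(\pi f,\partial_kf)$ is a bijection from $\Lambda_t$ to $V\times\Lambda_{t-1}^{(k)}$.*

*Proof.* The substitution $x_k\mapsto\sum_{j\ne k}x_j$ is a ring homomorphism of $\Lambda$, because this sum has square zero. It preserves $\Lambda_t$ and classes modulo $\sigma$, sends $\sigma$ to 0, and fixes polynomials not involving $x_k$. So each class in $V$ has exactly one representative in $\Lambda_t^{(k)}$.

Every $f\in\Lambda_t$ is uniquely $g+x_ku$ with $g\in\Lambda_t^{(k)}$ and $u\in\Lambda_{t-1}^{(k)}$, and then $\partial_kf=u$. For each $u$, exactly one $g$ gives any prescribed value of $\pi f$. ∎

We first treat files that are single elements of $V$. All random choices below are independent.

**Placement.** For $n=1,\dots,a$, choose $S_n\in\Lambda_t$ uniformly subject to $\pi S_n=W_n+W_0$. To do this, add a uniform element of $\Lambda_t\cap\ker\pi$ to a fixed solution. For $v\in\mathbb F_2^a$, write $S(v)=\sum_nv_nS_n$. Let $e_1,\dots,e_a$ be the standard basis and put $e_0=0$. Then

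$$\pi S(e_n)=W_n+W_0\qquad(0\le n\le a).$$

Choose a uniform $T\in\Lambda_{t+1}$ and uniform $p_0,\dots,p_{K-1}\in\mathbb F_2^a$. User $k$ stores

$$\partial_kS_1,\ \dots,\ \partial_kS_a\qquad\text{and}\qquad E_k=W_0+\pi\big(\partial_kT+S(p_k)\big).$$

**Delivery.** The server sends the vectors $q_j=p_j+e_{d_j}$ for $0\le j\le K-1$, together with

$$Y=T+\sum_jx_jS(q_j).$$

**Decoding.** By the product rule,

$$\partial_kY=\partial_kT+S(q_k)+\sum_jx_j\,\partial_kS(q_j).$$

Apply $\pi$ and use $S(q_k)=S(p_k)+S(e_{d_k})$. This gives

$$W_{d_k}=E_k+\pi\Big(\partial_kY+\sum_jx_j\,\partial_kS(q_j)\Big).\tag{8}$$

Each $\partial_kS(q_j)$ is a known linear combination of the cached derivatives, so user $k$ can evaluate the right side.

**Privacy.** Fix the files and the demand. By Lemma 2, the derivatives $\partial_kS_1,\dots,\partial_kS_a$ are independent and uniform. Given all the $S_n$, the broadcast is uniform, because the $p_j$ and $T$ act as one-time pads. Thus $(\partial_kS_1,\dots,\partial_kS_a,X_d)$ is uniform on a fixed set.

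The only other thing user $k$ sees is $E_k$. By (8), it is a fixed function of this tuple and $W_{d_k}$. So the law of $(Z_k,X_d)$ depends on the files and the demand only through the value of $W_{d_k}$. Given $D_k$, the requested file is independent of the other files and requests. This proves (2).

**Cost.** A file has $\binom{K-1}t$ bits, a cache has $\binom{K-1}t+a\binom{K-1}{t-1}$ bits, and $Y$ has $\binom K{t+1}$ bits. The ratios to the file size are $M_t$ and $R_t$.

Cut long files into blocks. Give each block its own value of $t$ and fresh $S_n$ and $T$, but use the same $p_j$ throughout. The boundedly many leftover bits can use $t=0$, where a block is one bit. The privacy proof is unchanged, since the cached derivatives and the whole broadcast are still jointly uniform. The $q_j$ are sent once and cost $Ka$ bits, which is negligible as $B\to\infty$.

Every convex combination of the points $(M_t,R_t)$ is therefore achievable. Surplus memory can be left unused, so $R^\star\le U$. ∎

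## 4. Comparing the bounds

Let $t=\lfloor K\mu/(1+\mu)\rfloor$. Then $t\le K-1$ and $t/(K-t)\le\mu$, so $M_t\le M$. Since $U$ is nonincreasing and $t+1>K\mu/(1+\mu)$,

$$U(M)\le\frac K{t+1}\le\Phi.$$

For the other side, note that $1<\Phi\le K$ and $\mu\le1/(\Phi-1)$. Taking $m=\lfloor\Phi\rfloor$ in (4) gives

$$R^\star(M)\ \ge\ m-\frac{m(m-1)}{2(\Phi-1)}\ =\ \frac\Phi2+\frac{(\Phi-m)(m+1-\Phi)}{2(\Phi-1)}\ \ge\ \frac\Phi2.$$

This proves (5) and completes the proof of the theorem. ∎

## Appendix. The auxiliary function $L$

This appendix is not used in the proof of the theorem. Put $\delta=M-1$ and $J(s)=\sum_{i=1}^s\lceil i/a\rceil$. The function in (3) is $L=\max\{L_{\rm g},L_{\rm m}\}$, where

$$L_{\rm g}=\max_{0\le s\le K-1}\{1+s-\delta J(s)\},\qquad L_{\rm m}=1+\max_{1\le s\le\min\{a,K-1\}}\Big[s-\frac{s\delta}{\lfloor a/s\rfloor}\Big]^+.$$

**Proof that $L\le R^\star$.** Both $J(s)$ and $s/\lfloor a/s\rfloor$ are at least $\binom{s+1}2/a$. So each bound defining $L$ is implied by (4) with $m=s+1$ or $m=1$. ∎

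**Proof that $L\ge\frac29\Phi$.** Put $x=\Phi-1$, so that $0<x\le K-1$ and $\delta\le a/x$. We use $\lfloor y\rfloor\ge y/2$ for $y\ge1$, and $z(1-z)\ge2/9$ for $z\in[1/3,2/3]$.

Suppose $x\ge3a/2$. Take $s=\lfloor2x/3\rfloor$, so that $s\ge a$ and $s/x\in[1/3,2/3]$. We have $J(s)\le s^2/a$, because $J(a)=a$ and $\lceil i/a\rceil\le(2i-1)/a$ for $i>a$. Hence

$$L_{\rm g}\ge1+s-s^2/x\ge1+\tfrac29x\ge\tfrac29\Phi.$$

Suppose $x<3a/2$. Take $\ell=\lfloor3a/x\rfloor$, $z=a/(x\ell)\in[1/3,2/3]$, and $s=\lfloor a/\ell\rfloor=\lfloor zx\rfloor\le\min\{a,K-1\}$. If $s\ge1$, then $\delta/\lfloor a/s\rfloor\le\delta/\ell\le z$, so $L_{\rm m}\ge1+s(1-z)$. The last inequality also holds if $s=0$. Therefore

$$L_{\rm m}\ge1+(zx-1)(1-z)=z+z(1-z)x\ge\tfrac29\Phi.\qquad∎$$
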